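\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Quotients without flatness]{Quotients by universally open\\ group schemes and equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar conjectured that proper actions of universally open group schemes have geometric quotients. Keel and Mori proved this for flat group schemes with finite stabilizers. We settle the non-flat case: the conjecture holds for reduced spaces and fails for non-reduced ones. More generally, a closed, universally open equivalence relation on a reduced space has a quotient as soon as it has one in characteristic~0.
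\end{abstract}
\maketitle

This paper answers 3 questions about quotients for which flatness is not available.
\begin{itemize}
\item Let $G\to S$ be a universally open group scheme acting properly on $X$. Is there a geometric quotient $X/G$?
\item Let $R\subset X\times_SX$ be a closed equivalence relation with universally open projections. Can positive or mixed characteristic obstruct the existence of $X/R$?
\item In characteristic 0, does $X/R$ exist when $X$ is normal, or seminormal?
\end{itemize}

The first question is Conjecture 1.1 of \cite{Kol97}. It is made precise in \cite[1.2]{Kol97}, where $G$ is required to be flat or at least universally open. Over $\CC$ it had been settled by Popp \cite{Pop73}. Koll\'ar treated reductive group schemes, and affine groups over fields of positive characteristic. Keel and Mori \cite{KM97} then constructed quotients by flat groupoids with finite stabilizers, and Rydh \cite{Ryd13} removed their finiteness assumptions. These existence theorems all concern flat group schemes or groupoids, and the non-flat case seems to have remained open. For reduced $X$ the answer is yes by Theorem~\ref{group.thm}. For non-reduced $X$ it is no by Example~\ref{nonred.exmp}.

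For {\it finite} relations, the second question was answered by Koll\'ar \cite{Kol12} in positive characteristic and by Witaszek \cite{Wit22} in mixed characteristic. Theorem~\ref{rel.thm} shows that there is no obstruction for universally open relations of any relative dimension.

The third question belongs to the program, suggested in \cite[1.4]{Kol97}, of carrying the complex analytic theory of quotients over to algebraic spaces. For open analytic relations see \cite{Hol63, Kau69}. Normality is enough by Theorem~\ref{rel.thm}, and seminormality is not by Example~\ref{sn.exmp}.

The results are stated in Section~\ref{sec.1}. In Section~\ref{sec.2} we find an \'etale chart of the quotient, up to universal homeomorphism. The structure sheaf is constructed in Section~\ref{sec.3}.

Throughout, $S$ is a separated, Noetherian, excellent scheme. A {\it space} is a separated algebraic space of finite type over $S$, and $X_\QQ:=X\times_{\ZZ}\QQ$, viewed as a space over $S_\QQ$. Set-theoretic statements refer to geometric points. Closed subsets are given the reduced structure.

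\section{Existence of quotients}\label{sec.1}

\begin{defn}\label{rel.defn}
A {\it relation} on a space $X$ is a morphism of spaces $(s,t):T\to X\times_SX$ whose image $R$ is closed and is an equivalence relation on geometric points. The class of $x$ is denoted by $[x]$. The relation is {\it universally open} if the projections $R\to X$ are. A function $f$ is {\it invariant} if $s^*f=t^*f$ on $T$.

Following \cite[2.7]{Kol97}, a {\it geometric quotient} is a morphism of spaces $q:X\to Y$ such that
\begin{enumerate}
\item $q\circ s=q\circ t$ and the geometric fibers of $q$ are the classes,
\item $q$ is universally submersive, and
\item $\OO_Y\subset q_*\OO_X$ is the sheaf of invariant functions.
\end{enumerate}
Thus $Y$ is separated and of finite type over $S$. If the relation is universally open then so is $q$, since saturations of open sets stay open after any base change.

The main examples are $T=R$, and $T=G\times_SX$ for an action of a group scheme $G$. The action is called {\it proper} if $G\times_SX\to X\times_SX$ is proper.
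\end{defn}

\begin{thm}\label{group.thm}
Let $G\to S$ be a separated, universally open group scheme of finite type, acting properly on a reduced space $X$. Then the geometric quotient $X/G$ exists, and it is a separated algebraic space of finite type over $S$.
\end{thm}

By \cite[2.15]{Kol97} it is then also a categorical quotient. We derive Theorem~\ref{group.thm} from a result that does not involve groups.

\begin{thm}\label{rel.thm}
Let $T$ be a universally open relation on a reduced space $X$. The geometric quotient exists in each of the following cases.
\begin{enumerate}
\item The geometric quotient of $X_\QQ$ by $T_\QQ$ exists.
\item $S$ is an $\FF_p$-scheme.
\item $X_\QQ$ is normal and $T_\QQ$ is reduced.
\end{enumerate}
\end{thm}

Geometric quotients commute with flat base change, so condition (1) is also necessary. The reducedness of $X$ cannot be dropped from Theorem~\ref{group.thm}, even if one allows quotients that are not of finite type.

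\begin{exmp}\label{nonred.exmp}
Set $S:=\spec\CC[\epsilon]/(\epsilon^2)$. Let $E$ be an elliptic curve and $I_e\subset\OO_E$ the ideal of its origin. Define $G\subset E\times S$ by the ideal $\epsilon I_e$. For an $S$-scheme $S'$, a point of $E(S')$ lies in $G$ iff it equals $e$ modulo the annihilator of $\epsilon$. So $G$ is a subgroup scheme. It is proper and universally open over $S$.

Let $z$ be the coordinate on $\Af^1$ and pick $0\neq\eta\in H^1(E,\OO_E)$. Let $X\to S$ be the first order deformation of $X_0:=E\times\Af^1$ with class $\eta\otimes\partial_z$. Then $G\times_SX$ is obtained by gluing $E\times X_0$ and $\{e\}\times X$ along $\{e\}\times X_0$. The translation action on $X_0$ and the identity of $X$ therefore glue to a morphism $G\times_SX\to X$. This is an action, since $G\times_SG\times_SX$ is likewise the union of $E\times E\times X_0$ and $\{(e,e)\}\times X$. The action is proper and its stabilizers are finite.

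Suppose that there is a geometric quotient $Y$ among quasi-separated algebraic spaces. A nonempty affine open subscheme of $Y$ gives a nonconstant function $f(z)$ on some open set $E\times U\subset X_0$ that lifts to $X$. But the obstruction to lifting $f$ is $\eta\otimes f'\in H^1(E\times U,\OO)$, which is nonzero.
\end{exmp}

\begin{say}[Proof that Theorem~\ref{rel.thm} implies Theorem~\ref{group.thm}]
Set $T:=G\times_SX$. Its image $R$ is closed, and $R\to X$ is universally open because $T\to X$ is. By (\ref{rel.thm}.1) we may assume that $S$ is a $\QQ$-scheme.

The fibers of $T\to X$ are now smooth, by Cartier's theorem. A universally open morphism of finite type with geometrically reduced fibers and reduced target is flat \cite[15.2.3]{EGA4}. So $T\rightrightarrows X$ is a smooth groupoid. By \cite[Thm.1.1]{KM97}, a flat groupoid of spaces has a geometric quotient if $T\to X\times_SX$ is finite. This finishes the proof when the stabilizers are finite, for instance when $G$ is affine.

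In general the stabilizer group scheme $I\to X$ is only proper. The functions $\dim I_x$ and $\dim_x[x]$ are upper semicontinuous and their sum $\dim G_x$ is locally constant. So $\dim I_x$ is locally constant. Over a reduced base, a group scheme of finite type with smooth fibers of locally constant dimension has a smooth, open identity component \cite[VI$_B$, 4.4]{SGA3}; call it $I^0\subset I$. It is also closed, being the preimage of the identity section in the Stein factorization of $I\to X$. Since $I^0$ is preserved by conjugation and acts freely on $T$, the algebraic space $T/I^0$ is a smooth groupoid on $X$. It is proper and quasi-finite over $X\times_SX$, hence finite, so \cite{KM97} applies to it. As $T\to T/I^0$ is faithfully flat, the two groupoids have the same geometric quotients. \qed
\end{say}

\begin{say}[Reduction to 2 cases]\label{cases.say}
Case (\ref{rel.thm}.2) is contained in (\ref{rel.thm}.1), and (\ref{rel.thm}.1) reduces (\ref{rel.thm}.3) to the base $S_\QQ$. In the proof of Theorem~\ref{rel.thm} we therefore assume one of the following.
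\begin{enumerate}
\item There is a geometric quotient $q_0:X_\QQ\to Z$.
\item $S$ is a $\QQ$-scheme, $X$ is normal and $T$ is reduced.
\end{enumerate}
\end{say}

\section{Slices and charts}\label{sec.2}

The first steps follow the outline of \cite{KM97}: take a slice, then split off a finite subrelation. For a flat groupoid a slice has the same quotient as $X$, by flat descent. In our case a slice determines only the topology of the quotient, so in this section we work with the set $R$ and ignore $T$.

\begin{say}[Universally open morphisms]\label{uo.say}
We use the following standard facts about morphisms of spaces.
\begin{enumerate}
\item If $g\circ h$ is universally open and $h$ is surjective then $g$ is universally open.
\item A universally open surjection is universally submersive. If it is also injective then it is a finite, universal homeomorphism.
\item $Y\to X$ is universally open iff, for every morphism $D\to X$ from the spectrum of a DVR, every irreducible component of $Y\times_XD$ dominates $D$ \cite[14.3]{EGA4}.
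\item A quasi-finite morphism to a normal space is universally open if it maps generic points to generic points \cite[14.4.4]{EGA4}.
\item A universal homeomorphism induces an equivalence of \'etale sites. A bijective, \'etale morphism is an isomorphism.
\end{enumerate}
\end{say}

\begin{say}[The finite part of a morphism]\label{fin.say}
Let $g:Y\to X$ be a quasi-finite morphism of spaces. For $X_1\to X$, let $\Fin(g)(X_1)$ be the set of open subspaces of $Y\times_XX_1$ that are finite over $X_1$. This functor is an algebraic space, \'etale over $X$ \cite[Tag 04PB]{Stacks}. Its geometric points are the pairs $(x,F)$ where $F$ is a subset of $g^{-1}(x)$.

If $g$ is universally open then $\Fin(g)\to X$ is separated. Indeed, the symmetric difference of two elements of $\Fin(g)(X_1)$ is finite and open over $X_1$. So the locus where they agree is open and closed.
\end{say}

The next lemma is \cite[Lem.7]{Kol19}. We include a proof that applies directly to algebraic spaces.

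\begin{lem}\label{factor.lem}
Let $g:Y\to X$ be a universally open morphism of spaces such that the diagonal is an open subset of $Y\times_XY$. Then $g$ is the composite of a finite, universal homeomorphism $Y\to X'$ and an \'etale morphism $X'\to X$. Moreover, $X'$ is the only \'etale $X$-space that receives a bijective $X$-morphism from $Y$.
\end{lem}

Proof. The fibers of $g$ are discrete, so $g$ is quasi-finite. The open subspace of $Y\times_XY$ supported on the diagonal is finite over $Y$. It defines a morphism $Y\to\Fin(g)$ sending $y$ to $(g(y),\{y\})$. This morphism is injective, and it is universally open since $\Fin(g)\to X$ is \'etale. Let $X'$ be its image and apply (\ref{uo.say}.2). Uniqueness follows from (\ref{uo.say}.5). \qed

\medskip

The classes of $R$ need not be pure dimensional. As in \cite[Sec.2]{Kol19}, we handle this by taking complete intersections inside the loci where the local fiber dimension is constant.

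\begin{lem}\label{slice.lem}
There is a reduced, affine space $W$ and a morphism $\phi:W\to X$ such that the projection
$$
\Gamma_W:=\bigl\{(x,w): x\in[\phi(w)]\bigr\}\longrightarrow X
$$
is quasi-finite, surjective and universally open. If $X$ is normal then we can choose $W$ normal.
\end{lem}

Proof. Let $U\to X$ be an \'etale cover by an affine scheme. Then $\Gamma_U\to X$ is universally open, and its fiber over $x$ is the preimage of $[x]$ in $U$. The dimension of the fiber at a point $(x,w)$ depends only on $w$; call it $d(w)$. The function $d$ is upper semicontinuous.

Fix a closed point $u\in U$ and set $n:=d(u)$. Shrink $U$ around $u$ so that $d\leq n$. The residue field of $u$ is finite over that of its image in $S$. Hence there are $f_1,\dots,f_n$ in the maximal ideal of $u$ that restrict to a system of parameters at $u$ on the preimage of its class. Let $W_u\subset U$ be the closed set
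$$
(d=n)\cap(f_1=\cdots=f_n=0).
$$
Whether $\Gamma_{W_u}\to X$ is quasi-finite at $(x,w)$ again depends only on $w$. It is an open condition which holds at $u$. After shrinking $U$ once more, $\Gamma_{W_u}\to X$ is quasi-finite.

We check universal openness using (\ref{uo.say}.3). Let $r$ be a point of the closed fiber of $\Gamma_{W_u}\times_XD$. The closed fiber of $\Gamma_U\times_XD$ has an $n$-dimensional component through $r$. It is contained in an irreducible component $M$ of $\Gamma_U\times_XD$, and $M$ dominates $D$. Both fibers of $M\to D$ are thus pure, of the same dimension. This dimension is $n$ since $d\leq n$. So $d=n$ along $M$, and
$$
M\cap(f_1=\cdots=f_n=0)\subset\Gamma_{W_u}\times_XD.
$$
Since $\dim\OO_{M,r}=n+1$, the left hand side has positive dimension at $r$. Its closed fiber is finite, so $r$ lies in the closure of its generic fiber, as needed.

The images of the $\Gamma_{W_u}$ are open and they cover $X$. Let $W$ be the disjoint union of finitely many $W_u$ for which this still holds.

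Finally assume that $X$ is normal, and let $\bar W\to W$ be the normalization. The projection $\Gamma_{\bar W}\to\bar W$ is a base change of $R\to X$, hence open. So the generic points of $\Gamma_{\bar W}$ lie over the open set where $\bar W\to W$ is an isomorphism. They are therefore generic points of $\Gamma_W$, and they map to generic points of $X$. By (\ref{uo.say}.4) we can replace $W$ by $\bar W$. \qed

\medskip

The pull-back $R_W\subset W\times_SW$ of $R$ is a closed equivalence relation. Its first projection is a base change of $\Gamma_W\to X$, hence quasi-finite and universally open.

\begin{lem}\label{split.lem}
There is an \'etale surjection of spaces $W'\to W$ such that the pull-back $R_{W'}$ of $R_W$ contains an open and closed equivalence relation $P$ whose projections to $W'$ are finite.
\end{lem}

Proof. Let $W'\subset\Fin(R_W\to W)$ be the open subspace of pairs $(w,F)$ such that $w\in F$. Here we view $F$ as a subset of the $R_W$-class of $w$. Then $W'\to W$ is \'etale, separated and surjective. Set
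$$
P:=\bigl\{\bigl((w_1,F_1),(w_2,F_2)\bigr)\in R_{W'}: F_1=F_2\bigr\}.
$$
This is an equivalence relation. Let $C\subset R_{W'}\times_SW$ be the closed set whose fiber is the common class of $w_1$ and $w_2$. It is universally open over $R_{W'}$. The sets $F_1,F_2$ define open and closed subsets of $C$ that are finite over $R_{W'}$. The image of their symmetric difference is open and closed, hence so is its complement $P$.

The map $P\to R_W\times_WW'$ that forgets $F_2$ is \'etale and injective. Its image is the universal open subspace, which is finite over $W'$. So $P\to W'$ is finite.

To ensure finite type, take a quasi-compact open subset of $W'$ that surjects onto $W$, and replace $W'$ by its $P$-saturation. \qed

\begin{lem}\label{finquot.lem}
In both cases of (\ref{cases.say}), there is a finite, surjective, universally open morphism of spaces $W'\to V_0$ whose geometric fibers are the $P$-classes.
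\end{lem}

Proof. First we find a quasi-finite morphism $W'_\QQ\to Z_1$ of spaces over $S_\QQ$ that is constant on $P$-classes. In case (\ref{cases.say}.1) we take $W'_\QQ\to X_\QQ\to Z$.

In case (\ref{cases.say}.2) we choose $W$ normal, so $W'$ is normal. For a function $f$ on $W$, consider the elementary symmetric functions of the values of $f$ on the $P$-classes of the generic points of $W'$. These are rational functions on $W'$. They are integral since $P\to W'$ is finite, hence regular. Both projections $P\to W'$ are open, so they map generic points to generic points. Thus our functions are $P$-invariant generically on $P$, hence everywhere. On each component of $W'$ they are, up to sign, the coefficients of a monic equation for $f$. Let $f$ run through the coordinates of an embedding of $W$ into an affine space over $S$. We get a quasi-finite, $P$-invariant morphism $W'\to\Af^N_S=:Z_1$.

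By Zariski's main theorem, $W'_\QQ$ is open and dense in a reduced space $W^*$ that is finite over $Z_1$. Let $P^*\subset W^*\times_{Z_1}W^*$ be the equivalence relation generated by the closure of $P_\QQ$. The fibers of $W^*\to Z_1$ have bounded cardinality, so $P^*$ is a finite union of composites and it is closed. Since $P\to W'$ is finite, the closure of $P_\QQ$ adds no pair that involves a point of $W'_\QQ$. Thus $W'_\QQ$ is $P^*$-invariant and $P^*$ restricts to $P_\QQ$ on it.

If a space is finite over $Z_1$, then every finite, set-theoretic equivalence relation on it over $Z_1$ has a geometric quotient \cite[Lem.17]{Kol12}. So $W^*/P^*$ exists, and $W'_\QQ/P_\QQ$ is an open subspace of it.

Now we use \cite[Thm.1.4]{Wit22}: a finite, set-theoretic equivalence relation on a space over $S$ has a geometric quotient if its restriction to characteristic 0 has one. This gives the finite morphism $W'\to V_0:=W'/P$. It is universally open because $P\to W'$ is. \qed

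\begin{defn}\label{chart.defn}
A {\it chart} for $R$ is a reduced space $V$ and a closed subset $\Gamma\subset X\times_SV$ such that
\begin{enumerate}
\item $\Gamma\to X$ and $\Gamma\to V$ are surjective and universally open,
\item every geometric fiber $\Gamma_v\subset X$ is a class, and
\item the diagonal is open in $R_V:=\{(v_1,v_2):\Gamma_{v_1}=\Gamma_{v_2}\}\subset V\times_SV$.
\end{enumerate}
The preimage of $R_V$ in $\Gamma\times_S\Gamma$ is closed, so $R_V$ is closed by (\ref{uo.say}.2). Since $\Gamma\times_X\Gamma$ surjects onto $R_V$, the projections $R_V\to V$ are universally open by (\ref{uo.say}.1).
\end{defn}

\begin{prop}\label{chart.prop}
In both cases of (\ref{cases.say}) there is a chart such that $V$ is a finite, disjoint union of affine schemes, each lying over an affine open subset of $S$.
\end{prop}

Proof. Let $\Gamma_0\subset X\times_SV_0$ be the image of $\Gamma_{W'}$. It is closed since $W'\to V_0$ is finite, and (\ref{chart.defn}.2) holds since $P\subset R_{W'}$. The maps from $\Gamma_{W'}$ to $X$ and to $V_0$ are universally open surjections, so (\ref{chart.defn}.1) follows from (\ref{uo.say}.1). Under the finite surjection $R_{W'}\to R_{V_0}$, the preimage of the diagonal is the open set $P$. This gives (\ref{chart.defn}.3).

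These 3 properties are preserved when we pull back by an \'etale surjection $V\to V_0$, and we can choose $V$ of the required form. \qed

\section{Invariant functions}\label{sec.3}

A chart has the topology of an \'etale cover of the quotient, but its functions need not come from $X$. We show that enough of them do. Passing from characteristic 0 to mixed characteristic by taking $p^n$-th powers is the method of \cite{Wit22}, where statements close to the next lemma can be found.

\begin{lem}\label{power.lem}
Let $C\subset D$ be $\ZZ_{(p)}$-algebras.
\begin{enumerate}
\item Assume that $C$ is the preimage in $D$ of $C_\QQ$, and that $\spec D_\QQ\to\spec C_\QQ$ is a finite, universal homeomorphism. Then $\spec D\to\spec C$ is a universal homeomorphism.
\item Assume that $\spec D\to\spec C$ is a finite, universal homeomorphism. If $f\in D$ and $p^mf\in C$ for some $m$, then $f^{p^n}\in C$ for $n\gg 0$.
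\item If $f,g\in D$ and $f-g$ is nilpotent and killed by a power of $p$, then $f^{p^n}=g^{p^n}$ for $n\gg0$.
\end{enumerate}
\end{lem}

Proof. An inclusion of rings gives a universal homeomorphism iff it is integral and injective on geometric points.

In (1) the extension $C_\QQ\subset D_\QQ$ is finite and subintegral. By \cite[Sec.2]{Swa80} it is a finite chain of extensions, each generated by one element whose square and cube lie in the previous ring. Taking preimages in $D$, we may assume that $D_\QQ=C_\QQ[b]$ where $b^2,b^3\in C_\QQ$. Given $f\in D$, write its image in $D_\QQ$ as $c+e$ with $c\in C_\QQ$ and $e\in bC_\QQ$. Then $e^2D_\QQ\subset C_\QQ$, so expanding $c^N=(f-e)^N$ gives
$$
f^N-Nef^{N-1}\in C_\QQ.
$$
Let $N$ be a power of $p$, so large that $(N/p)e$ is the image of some $e'\in D$. Then
$$
f^N-pe'f^{N-1}\in C\qtq{and}(e')^2\in C.
$$
Thus $f$ is integral over $C$. At a point of characteristic $p$, the value of $f$ is determined by the value of $f^N$, which is the value of an element of $C$. In characteristic 0, injectivity holds by assumption.

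For (2) we may assume that $D=C[f]$. Then $p^kD\subset C$ for some $k$. The image of $C$ in $D/pD$ is a subring over which $D/pD$ is integral and radicial, so it contains some $p^l$-th power of $f$. That is, $f^{p^l}\equiv c \bmod pD$ for some $c\in C$. Hence $f^{p^{l+k}}\equiv c^{p^k}\bmod p^kD$, and $f^{p^{l+k}}\in C$.

For (3), expand $\bigl(g+(f-g)\bigr)^{p^n}$. For fixed $i\geq1$, the $p$-adic valuation of $\binom{p^n}{i}$ goes to infinity with $n$. \qed

\begin{say}[The ring of invariants]\label{ring.say}
Fix a chart $(V,\Gamma)$ as in Proposition~\ref{chart.prop}. By (\ref{chart.defn}.3) the diagonal is open in $\Gamma\times_X\Gamma$. Lemma~\ref{factor.lem} gives a factorization
$$
\Gamma\to X'\to X
$$
into a finite, universal homeomorphism and an \'etale surjection. So $X'$ is reduced and its points are the pairs $(x,v)$ such that $x\in\Gamma_v$. Let
$$
T'\subset X'\times_{X,s}T\times_{t,X}X'
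$$
be the open subspace where the two $V$-coordinates agree; it is open by (\ref{chart.defn}.3). The projection $T'\to T$ is \'etale and surjective. Denote the two projections $T'\to X'$ by $s',t'$ and set
$$
\begin{array}{lcl}
A&:=&\bigl\{f\in H^0(X',\OO_{X'}): s'^*f=t'^*f\bigr\},\\[2pt]
B&:=&\bigl\{f\in H^0(\Gamma,\OO_\Gamma): f\mbox{ is constant on the points of every }\Gamma_v\bigr\}.
\end{array}
$$
Then $B$ contains both $A$ and $H^0(V,\OO_V)$.
\end{say}

\begin{lem}\label{B.lem}
$\spec B\to V$ is a finite, universal homeomorphism.
\end{lem}

Proof. Take $f_1,\dots,f_m\in B$ and let $M\subset\Af^m\times V$ be the image of $\Gamma$. The preimage of $M$ in $\Af^m\times\Gamma$ is the graph of $(f_1,\dots,f_m)$, so $M$ is closed by (\ref{uo.say}.2). The projection $M\to V$ is bijective and universally open, hence a finite, universal homeomorphism. It follows that $B$ is integral over $H^0(V,\OO_V)$. Furthermore $B$ embeds into the product of the function fields of the components of $\Gamma$, which are finitely generated over residue fields of $V$. Since $V$ is excellent, $B$ is finite over $H^0(V,\OO_V)$. Now take the $f_i$ to be generators. \qed

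\begin{prop}\label{A.prop}
$U:=\spec A$ is of finite type over $S$, and $\spec B\to U$ is a finite, universal homeomorphism.
\end{prop}

Proof. In case (\ref{cases.say}.2), $\Gamma\to X'$ is finite and birational and $X'$ is normal, so $\Gamma=X'$. Since $T'$ is reduced, $A=B$ and we are done by Lemma~\ref{B.lem}.

Assume next (\ref{cases.say}.1). The spaces $\Gamma,X',T'$ decompose according to the affine pieces of $V$. We treat one piece at a time, so $A$ and $B$ are algebras over the ring of an affine open subset of $S$.

We start in characteristic 0. Let $\Delta\subset Z\times_SV$ be the image of $\Gamma_\QQ$. Its preimage under $q_0\times 1_V$ is $\Gamma_\QQ$, so $\Delta$ is closed. By (\ref{uo.say}.1) both of its projections are universally open. The projection $\Delta\to V_\QQ$ is bijective, hence finite, and so $\Delta$ is affine. By (\ref{chart.defn}.3), Lemma~\ref{factor.lem} applies to $\Delta\to Z$ and gives $\Delta\to Z'\to Z$. Here $Z'$ is affine by Chevalley's theorem \cite[III.4.1]{Knu71}. The uniqueness in Lemma~\ref{factor.lem} shows that
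$$
X'_\QQ=X_\QQ\times_ZZ'.
$$
The two maps $T'_\QQ\to Z'$ agree on geometric points, and they become equal after composing with the \'etale morphism $Z'\to Z$. So they are equal, and we get
$$
H^0(Z',\OO_{Z'})\to A_\QQ\subset B_\QQ.
$$
The map $\Gamma_\QQ\to Z'$ is a universally open surjection with the same fibers as $\Gamma_\QQ\to V_\QQ$. Thus $\spec B_\QQ\to Z'$ is a finite, universal homeomorphism by (\ref{uo.say}.1--2), and so is $\spec B_\QQ\to\spec A_\QQ$.

We claim that $A\subset B$ is integral and injective on geometric points. This can be checked after tensoring with $\ZZ_{(p)}$ for each prime $p$. Forming $A$ commutes with this flat base change, so we work over $\ZZ_{(p)}$. Let $B_1\subset B$ be the preimage of $A_\QQ$. By (\ref{power.lem}.1), the claim holds for $B_1\subset B$.

Pick $f\in B_1$. It is a function on $\Gamma$ and $p^mf$ is a function on $X'$ for some $m$. Apply (\ref{power.lem}.2) to $\Gamma\to X'$ over an affine, \'etale cover of $X'$. We get that $g:=f^{p^n}$ is a function on $X'$ for some $n$. The difference $s'^*g-t'^*g$ is nilpotent since $g\in B$, and it is killed by a power of $p$ since $g\in B_1$. By (\ref{power.lem}.3), some $g^{p^k}$ is in $A$. So every element of $B_1$ has a $p^l$-th power in $A$, and $A_\QQ=(B_1)_\QQ$. This proves the claim for $A\subset B_1$, hence for $A\subset B$.

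Finally, $B$ is of finite type over $S$ by Lemma~\ref{B.lem}. So $B$ is finite over $A$, and $A$ is of finite type by the Artin--Tate lemma. \qed

\begin{say}[Proof of Theorem~\ref{rel.thm}]
By Lemma~\ref{B.lem} and Proposition~\ref{A.prop} we can identify the geometric points of $U$ and $V$. The natural morphism $q':X'\to U$ sends $(x,v)$ to $v$. It is surjective, and universally open by (\ref{uo.say}.1). Taking invariants commutes with flat base change, so $q'$ is a geometric quotient of $X'$ by $T'$.

Let $E\subset U\times_SU$ be the closed equivalence relation corresponding to $R_V$. We claim that its projections are \'etale. They are universally open and the diagonal is open in $E$. So Lemma~\ref{factor.lem} factors the first projection as $E\to U_1\to U$.

Set $X'':=X'\times_XX'$, with projections $p_1,p_2$. It is reduced, so $(q'p_1,q'p_2)$ is a morphism $X''\to E$. Together with $p_1$ it gives a morphism of \'etale $X'$-spaces
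$$
X''\to X'\times_UU_1.
$$
The points of both sides are the triples $(x,v_1,v_2)$ such that $x\in\Gamma_{v_1}=\Gamma_{v_2}$. So this is an isomorphism. By flat base change, the functions on $U_1$ are the functions on $X''$ that are invariant under $T'\times_UU_1$.

Compose the two maps $T'\times_UU_1\to X''$ with $p_2$. We get two maps to $X'$ which lift $s$ and $t$ and have the same $V$-coordinate $v_2$. They define a morphism $T'\times_UU_1\to T'$. Therefore $p_2^*A$ consists of invariant functions, and $q'p_2:X''\to U$ factors through $U_1$. We obtain a morphism $U_1\to U\times_SU$, which factors through $E$ since $U_1$ is reduced. It is inverse to $E\to U_1$ on geometric points, hence as a morphism. So $E=U_1$, and the claim follows by symmetry.

In particular $E\times_UE$ is reduced, so transitivity holds scheme-theoretically and $E$ is an \'etale equivalence relation. Set $Y:=U/E$. This algebraic space is of finite type, and it is separated because $E$ is closed. Since $X''$ maps to $E$, the composite $X'\to U\to Y$ descends to $q:X\to Y$. The equality $q\circ s=q\circ t$ holds on the \'etale cover $T'$, hence on $T$. The natural maps
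$$
X'\to X\times_YU\qtq{and}T'\to T\times_YU
$$
are \'etale and bijective, so they are isomorphisms. Thus $q$ becomes the geometric quotient $q'$ after the \'etale cover $U\to Y$. Hence $q$ is a geometric quotient. \qed
\end{say}

\subsection*{Examples}{\ }

A universally open group scheme need not be a flat one with extra nilpotents, even over a regular base.

\begin{exmp}
Set $S:=\spec\FF_p[u,v]$ and define $G\subset{\mathbb G}_a^2\times S$ by the additive equations
$$
x^p-u^{p-1}x=y^p-v^{p-1}y=vx-uy=0.
$$
As a set, $G$ is the union of the sections $(iu,iv)$ for $i\in\FF_p$, so it is finite and universally open over $S$. These $p$ planes meet in a single point. A connected Cohen--Macaulay scheme is connected in codimension 1, so no scheme structure on this set is flat over $S$.
\end{exmp}

The last example shows that normal cannot be weakened to seminormal in (\ref{rel.thm}.3). In particular, (\ref{rel.thm}.2) has no analog in characteristic 0.

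\begin{exmp}\label{sn.exmp}
We construct a seminormal, affine 3-fold $X$ over $\CC$ with a finite, universally open equivalence relation that has no geometric quotient.

Consider the triple cover $\pi:\Af^3\to\Af^3$ and the embeddings $a,b:\Af^2\to\Af^3$ given by
$$
\pi(x,t,u)=(x,u,t^3+ut),\quad a(x,y)=(x,-2y,-3y^2),\quad b(x,y)=(x,y,-3y^2).
$$
Then $\pi a=\pi b=(x,-3y^2,-2y^3)$ is injective, and the preimage of its image is $a(\Af^2)\cup b(\Af^2)$. Set $\sigma(x,y):=(x+y,y)$. Take 2 copies $X_1,X_2$ of the source of $\pi$, and let $X$ be the spectrum of
$$
\bigl\{(f_1,f_2)\in\CC[X_1]\times\CC[X_2]: f_1\circ a=f_2\circ b\sigma,\ \ f_1\circ b=f_2\circ a\sigma\bigr\}.
$$

First we check that $X$ is the expected gluing of $X_1$ and $X_2$. Let $D$ be the ring of pairs of polynomials $(g,h)$ that agree along $y=0$. Write them as $g=g_0(x)+g_1(x)y+\cdots$ and $h=g_0(x)+h_1(x)y+\cdots$. The image of $f_1\mapsto(f_1a,f_1b)$ is generated by $(x,x)$, $(-2y,y)$ and $(y^2,y^2)$, so it is the subring where $g_1+2h_1=0$. Consequently the image of $f_2\mapsto(f_2b\sigma,f_2a\sigma)$ is the subring where $2g_1+h_1=3g_0'$. The intersection $C$ of these subrings contains
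$$
(x+2y,x-y),\quad (y^2,0),\quad (y^3,0),\quad (0,y^2),\quad (0,y^3).
$$
Hence $\spec D\to\spec C$ is finite and bijective. The ring of $X$ contains the ideal of the two planes in each $X_i$, and the quotient by these ideals is $C$. Therefore $X_1\amalg X_2\to X$ is finite, $X$ is of finite type, and exactly the prescribed points are identified. Every function on $X_1\amalg X_2$ that is constant on the fibers descends to $X$, so $X$ is seminormal.

Let $R\subset X\times X$ be the union of the images of the two relations $X_i\times_{\Af^3}X_i$ defined by $\pi$. The glued locus is invariant under both, and they agree on it. So $R$ is a finite equivalence relation. Over the image of $X_i$, the projection $R\to X$ agrees up to universal homeomorphisms with the flat morphism $X_i\times_{\Af^3}X_i\to X_i$. Thus $R$ is universally open by (\ref{uo.say}.3).

Let $q:X\to Y$ be any $R$-invariant morphism of spaces. The scheme $X_i\times_{\Af^3}X_i$ is flat and generically \'etale over $X_i$, hence reduced. By flat descent, the pull-back of $q$ to $X_i$ has the form $q_i\circ\pi$. Restricting to the first glued plane gives
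$$
q_1(x,-3y^2,-2y^3)=q_2(x+y,-3y^2,-2y^3).
$$
Along the line $y=0$, the differential of the left hand side kills $\partial_y$, and the differential of the right hand side kills $\partial_y-\partial_x$. So both kill $\partial_x$, and $q$ contracts this line. Distinct points of the line are inequivalent, hence $q$ is not a geometric quotient.
\end{exmp}

\end{document}
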